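# Kaplansky's conjecture at every admissible size of the continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that adding $\aleph_2$ or more Sacks reals side by side to a model of CH makes every homomorphism from $C(X)$ into a Banach algebra continuous. Thus Kaplansky's conjecture is consistent with any value of the continuum above $\aleph_1$ of uncountable cofinality, while all the cardinals in Cichoń's diagram equal $\aleph_1$. It is also consistent with Martin's Axiom and an arbitrarily large continuum.

## Contents

**§1.** *Sacks reals make all homomorphisms continuous.*

After a countable support product of Sacks forcing over a model of CH, no nonstandard initial segment of any ultrapower of $(\omega,<)$ embeds in an analytic relation. Kaplansky's conjecture follows.

**§2.** *The case of reduced products.*

In the same model, an ultraproduct with a quantifier-free order property embeds in no reduced product of countable structures modulo a Borel filter.

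**§3.** *Martin's Axiom with a large continuum.*

A ccc iteration gives Kaplansky's conjecture together with MA and $2^{\aleph_0}=\aleph_3$, or a larger regular value.

**§A.** *Appendix.*

We prove the two standard lemmas used above, on products of perfect sets and on freezing gaps.

## 0. Introduction

Kaplansky's conjecture, usually denoted NDH, says that for every compact Hausdorff space $X$, every algebra homomorphism from $C(X,\mathbb C)$ into a Banach algebra is continuous. Dales [Da] and Esterle [Es] refuted it under CH. Solovay and Woodin proved it consistent. In the model presented in [DaWo], Martin's Axiom holds and $2^{\aleph_0}=\aleph_2$. Todorcevic [To] later derived NDH from forcing axioms through the structure of gaps. The failure of CH alone does not suffice: Woodin [Wo] obtained a discontinuous homomorphism with $2^{\aleph_0}=\aleph_2$, and Dumas [Du] one with $2^{\aleph_0}=\aleph_3$.

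This leaves the problem of what NDH demands of the continuum. Can the continuum have any size above $\aleph_1$? Can CH in the Dales–Esterle theorem be weakened to $\mathfrak d=\aleph_1$, to $\operatorname{cof}(\mathcal N)=\aleph_1$, or to $2^{\aleph_0}<2^{\aleph_1}$? Does the Solovay–Woodin theorem on MA extend past $\aleph_2$? We show that the continuum can have any size above $\aleph_1$ of uncountable cofinality and that none of these weakenings suffices (§1). We also show that the theorem on MA does extend (§3).

The closest earlier work is that of Farah and Shelah [FaSh]. They built models with a large continuum in which no ultrapower of $(\omega,<)$ embeds in $(\omega^\omega,\le^*)$. Their argument compares lengths of chains after generically embedding a partial order of Galvin. It appears to reach the initial segments relevant to NDH as well, so we claim no priority for a large continuum by itself. However, their forcing adds many Cohen reals, and neither $\mathfrak d=\aleph_1$ nor MA holds in their models. We know of no earlier model of NDH with $\mathfrak d=\aleph_1$, or with MA and $2^{\aleph_0}>\aleph_2$.

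Our method comes from Shelah's work on nonisomorphic ultrapowers [Sh 326]. In §3 of that paper a putative isomorphism is defeated by amalgamation. Two approximations agree over a common part, and each names the image of a generic element. The relation between the two generic elements is chosen only afterwards. In §1 of that paper an $\omega^\omega$-bounding extension defeats all ultrafilters at once. We combine these ideas. We amalgamate four copies of one condition, and we impose the relations modulo finite sets, so that every ultrafilter must respect them.

Arguments with isomorphic names go back to Kunen [Ku]. Our cycle of length four is related to Kanovei's obstruction to Borel linearization [Ka].

A stronger forcing condition is the smaller one. We do not treat the iterated Sacks model, and §3 omits successors of singular cardinals of cofinality $\omega$.

## §1. Sacks reals make all homomorphisms continuous

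**1.1 Theorem.** *Suppose $V\models\mathrm{CH}$, $\kappa\ge\aleph_2$ and $\kappa^{\aleph_0}=\kappa$. The countable support product of $\kappa$ copies of Sacks forcing preserves cardinals and cofinalities, and forces:*

*(i) $2^{\aleph_0}=\kappa$ and $\operatorname{cof}(\mathcal N)=\aleph_1$.*

*(ii) NDH.*

*(iii) For no nonprincipal ultrafilter $U$ on $\omega$ is the relation $\le_U$ on $\prod_n\{0,\dots,n\}$ reducible, by any function, to an analytic relation.*

**1.2 Remark.** Under GCH the theorem applies to every $\kappa\ge\aleph_2$ of uncountable cofinality. No other value of the continuum is compatible with NDH, by König's theorem and the Dales–Esterle theorem. If we start with CH and $2^{\aleph_1}>\kappa$, we obtain NDH with $2^{\aleph_0}<2^{\aleph_1}$.

Cuntz [Cu] proved that a seminorm on a C\*-algebra is continuous if it is continuous on every commutative C\*-subalgebra. So in the models of this paper every homomorphism from a C\*-algebra into a Banach algebra is continuous.

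**1.3 Notation.** We write $f\le^*f'$ or $f<^*f'$ when the inequality holds at all but finitely many $n$. We write $\le_U$ and $<_U$ for the inequalities modulo an ultrafilter $U$. Put
$$\mathbb F=\prod_n\{0,\dots,n\}.$$
A relation $\sqsubseteq$ on a set $Z$ is *reducible* to a relation $\rho$ on $\omega^\omega$ if some function $\pi:Z\to\omega^\omega$ satisfies
$$z\sqsubseteq z'\iff \pi(z)\mathrel\rho\pi(z').$$
No definability is required of $\pi$.

Order $2^\omega$ lexicographically. For $s\in2^k$ let $\operatorname{val}(s)=\sum_{i<k}s(i)2^{k-1-i}$. On $\mathbb K=(2^\omega)^\omega$ define
$$x\prec x'\iff x(m)<x'(m)\text{ for all but finitely many }m.$$
A *linearization* is a total quasi-order $\sqsubseteq$ on $\mathbb K$ such that $x\prec x'$ implies $x'\not\sqsubseteq x$.

**1.4 Woodin's criterion.** All the analysis we need is contained in the following theorem [DaWo, Chapter 3].

*If NDH fails, then there are a nonprincipal ultrafilter $U$ on $\omega$, a function $g\in\omega^\omega$ with $\lim_Ug=\infty$, and a map $e:\{f/U:f<_Ug\}\to\omega^\omega$ such that $f<_Uf'$ implies $e(f/U)<^*e(f'/U)$.*

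We use it in the following form.

(E) If NDH fails, then for some nonprincipal ultrafilter $W$ on $\omega$, the relation $\le_W$ on $\mathbb F$ is reducible to $\le^*$.

To obtain (E), put $g'=\max(g-1,0)$, and let $W$ be the image of $U$ under $g'$. It is nonprincipal. For $f,f'\in\mathbb F$ we have $f\circ g'<_Ug$, and $f\le_Wf'$ is equivalent to $f\circ g'\le_Uf'\circ g'$. Hence $\pi(f)=e((f\circ g')/U)$ is a reduction.

**1.5 The model.** We will show that the extension has these two properties.

P1. $2^{\aleph_0}=\kappa$ and $\operatorname{cof}(\mathcal N)=\aleph_1$.

P2. No linearization is reducible to an analytic relation.

**1.6 Proposition.** *Every model of ZFC with property P2 satisfies 1.1(ii) and 1.1(iii).*

*Proof.* For $x\in\mathbb K$ and $n<\omega$, let $k$ be largest with $2^{k^2}\le n+1$, and put
$$F_x(n)=\sum_{m<k}\operatorname{val}(x(m){\restriction}k)\,2^{km}.$$
This is a number with $k$ digits in base $2^k$, so $F_x\in\mathbb F$.

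Suppose $x(m)<x'(m)$ for all $m\ge m_0$. For large $n$ we have $k>m_0$ and $x(m_0){\restriction}k\ne x'(m_0){\restriction}k$. Then digit $m_0$ of $F_x(n)$ is smaller than that of $F_{x'}(n)$, and no higher digit is larger. Thus $x\prec x'$ implies $F_x<^*F_{x'}$.

For any nonprincipal $U$, the relation $F_x\le_UF_{x'}$ is therefore a linearization. A reduction of $\le_U$ to an analytic relation, composed with $x\mapsto F_x$, would contradict P2. This proves (iii). Since $\le^*$ is Borel, (ii) follows by (E). ∎

**1.7 The forcing.** A *perfect set* is a nonempty closed subset of $2^\omega$ without isolated points. A *cube* is a product of countably many perfect sets.

A condition $q\in\mathbb S$ is a function on a countable subset of $\kappa\times\omega$ whose values are perfect sets. Write $[q]$ for the cube $\prod_{i\in\operatorname{dom}q}q(i)$. We put $q'\le q$ if $\operatorname{dom}q'\supseteq\operatorname{dom}q$ and $q'(i)\subseteq q(i)$ for all $i\in\operatorname{dom}q$.

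Let $\dot s=\langle\dot s_i:i\in\kappa\times\omega\rangle$ name the generic reals. Thus $q\Vdash\dot s{\restriction}\operatorname{dom}q\in[q]$. For $\alpha<\kappa$, let $\dot x_\alpha$ name the point $\langle\dot s_{(\alpha,m)}:m<\omega\rangle$ of $\mathbb K$.

We use the standard consequences of fusion for this product; see [Ba].

(a) $\mathbb S$ is proper and has the Sacks property. Under CH it has the $\aleph_2$-chain condition.

(b) If $p\Vdash\dot y\in\omega^\omega$, there are $q\le p$ and a continuous $h:[q]\to\omega^\omega$ with $q\Vdash\dot y=h(\dot s{\restriction}\operatorname{dom}q)$.

By (a), cardinals and cofinalities are preserved. The Sacks property over a model of CH gives $\operatorname{cof}(\mathcal N)=\aleph_1$ [BaJu]. The generic reals are distinct, and there are only $\kappa$ pairs $(q,h)$ as in (b). So $2^{\aleph_0}=\kappa$, and P1 holds. It remains to prove P2.

**1.8 Lemma (four copies).** *Suppose $p\Vdash\dot\pi:\mathbb K\to\omega^\omega$. There are*

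- *countable sets $R$ and $B$, with $\omega\subseteq B$,*
- *cubes $Q=\prod_{i\in R}Q_i$ and $P=\prod_{j\in B}P_j$,*
- *a continuous $h:Q\times P\to\omega^\omega$,*
- *ordinals $\alpha_0,\dots,\alpha_3$ and names $\dot r,\dot u_0,\dots,\dot u_3$,*

*with the following property. For every $k\le4$ and every cube $C\subseteq Q\times P^k$, some condition below $p$ forces $(\dot r,\dot u_0,\dots,\dot u_{k-1})\in C$ and*
$$\dot x_{\alpha_l}=\dot u_l{\restriction}\omega,\qquad\dot\pi(\dot x_{\alpha_l})=h(\dot r,\dot u_l)\qquad(l<k).$$

*Proof.* For each $\alpha<\omega_2$, use 1.7(b) to choose $q_\alpha\le p$ and $h_\alpha$ for the name $\dot\pi(\dot x_\alpha)$, with $\{\alpha\}\times\omega\subseteq\operatorname{dom}q_\alpha$. By CH, $\aleph_2$ of the domains form a $\Delta$-system, with root $R$. Discard the countably many $\alpha$ for which $\{\alpha\}\times\omega$ meets $R$.

The sets $B_\alpha=\operatorname{dom}q_\alpha\setminus R$ are pairwise disjoint. After thinning out, there are a countable set $B\supseteq\omega$ and bijections $e_\alpha:B\to B_\alpha$ with $e_\alpha(m)=(\alpha,m)$ for $m<\omega$.

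Using $e_\alpha$, regard $[q_\alpha]$ as a cube indexed by the disjoint union of $R$ and $B$, and $h_\alpha$ as a function on that cube. There are only $2^{\aleph_0}=\aleph_1$ such pairs. So four ordinals $\alpha_0,\dots,\alpha_3$ give the same cube $Q\times P$ and the same function $h$. Put $\dot r=\dot s{\restriction}R$ and $\dot u_l=\dot s\circ e_{\alpha_l}$.

Given $C$, place its factors on $R$ and on the disjoint sets $B_{\alpha_l}$, $l<k$. The resulting condition extends $p$ and each $q_{\alpha_l}$ with $l<k$, and so is as required. ∎

The next lemma supplies the amalgam. It is a statement about Baire category in the ground model.

**1.9 Lemma (the cycle).** *Let $Q$ and $P$ be as above, and let $D\subseteq Q\times P\times P$ have the Baire property. Then one of the following holds.*

*(a) There is a cube $C\subseteq Q\times P^2$ such that $(r,u_0,u_1)\notin D$ and $(r,u_1,u_0)\notin D$ for all $(r,u_0,u_1)\in C$.*

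*(b) There is a cube $C\subseteq Q\times P^4$ such that all $(r,u_0,u_1,u_2,u_3)\in C$ satisfy*
$$(r,u_0,u_1)\in D,\qquad u_1{\restriction}\omega\prec u_2{\restriction}\omega,\qquad(r,u_2,u_3)\in D,\qquad u_3{\restriction}\omega\prec u_0{\restriction}\omega.$$

*Proof.* If $D$ is meager, so is its image under the exchange of the two copies of $P$. Then Lemma A1 gives (a).

Otherwise $D$ is comeager in a nonempty basic clopen set $Z=O_R\times O\times O'$. Choose $m_0$ so that $O$ and $O'$ put no restriction on the coordinates $m\in\omega$ with $m\ge m_0$. Let $\Omega$ be the set of all
$$(r,u_0,u_1,u_2,u_3)\in O_R\times O\times O'\times O\times O'$$
such that
$$u_1(m)<u_2(m)\quad\text{and}\quad u_3(m)<u_0(m)\qquad(m_0\le m<\omega).$$

Group the four coordinates belonging to each $j\in B$ into a block, and treat each $i\in R$ as a block by itself. Strict lexicographic inequality is an open condition. Thus $\Omega$ is a product of nonempty open sets, one for each block, and Lemma A1 applies to it.

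Consider the continuous maps from $\Omega$ to $Z$ given by
$$\varphi=(r,u_0,u_1),\qquad\psi=(r,u_2,u_3).$$
We claim that each sends nonempty open sets to somewhere dense sets.

Any nonempty open subset of $\Omega$ contains one obtained by restricting finitely many blocks to clopen boxes that lie inside their open sets. On these blocks the projection is again a clopen box. On the remaining blocks without inequalities it is the full factor of $Z$. On a remaining block $m\ge m_0$, the $\varphi$-projection contains every pair $(a_0,a_1)$ with $a_0\ne\min P_m$ and $a_1\ne\max P_m$, since we may take $a_3=\min P_m$ and $a_2=\max P_m$. These pairs are dense in $P_m^2$. So the image under $\varphi$ is dense in a nonempty basic open subset of $Z$. The same argument applies to $\psi$, with $a_1=\min P_m$ and $a_0=\max P_m$.

It follows that preimages of closed nowhere dense sets under $\varphi$ and $\psi$ are nowhere dense. Hence $\varphi^{-1}(D)\cap\psi^{-1}(D)$ is comeager in $\Omega$. By Lemma A1 it contains a cube, and that cube satisfies (b). ∎

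**1.10 Proof of P2.** Suppose that in the extension some $\pi$ reduces a linearization $\sqsubseteq$ to an analytic relation. That relation is the section at some real $t$ of a fixed lightface universal $\Sigma^1_1$ set. Replacing $\pi(x)$ by a code for the pair $(t,\pi(x))$, we may assume that $\pi$ reduces $\sqsubseteq$ to a lightface $\Sigma^1_1$ relation $\rho$.

Let $p$ force this, and apply Lemma 1.8. In $V$ the set
$$D=\{(r,u,v)\in Q\times P^2:h(r,u)\mathrel\rho h(r,v)\}$$
is analytic, so Lemma 1.9 applies. Each alternative of that lemma makes a $\Pi^1_2$ assertion about its cube $C$. By Shoenfield absoluteness, the assertion remains true in the extension. Take the condition which Lemma 1.8 assigns to $C$.

In case (a), it forces that $\dot x_{\alpha_0}$ and $\dot x_{\alpha_1}$ are $\sqsubseteq$-incomparable. This contradicts totality.

In case (b), it forces
$$\dot x_{\alpha_0}\sqsubseteq\dot x_{\alpha_1}\prec\dot x_{\alpha_2}\sqsubseteq\dot x_{\alpha_3}\prec\dot x_{\alpha_0}.$$
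In a linearization, $x\prec x'$ implies $x\sqsubseteq x'$. Transitivity then gives $\dot x_{\alpha_2}\sqsubseteq\dot x_{\alpha_1}$, contradicting $\dot x_{\alpha_1}\prec\dot x_{\alpha_2}$.

This proves P2, and with 1.6 and 1.7 it proves Theorem 1.1. ∎

## §2. The case of reduced products

For NDH we needed only the relation $\le^*$. The full strength of 1.1(iii) gives a nonembedding theorem of the kind proved in [FaSh] for the Fréchet filter. Here the filter may be any Borel filter, and the continuum may be $\aleph_2$.

**2.1 Theorem.** *The following holds in the model of Theorem 1.1. Let $U$ be a nonprincipal ultrafilter on $\omega$, let $M_n$ be structures for one language, and let $\theta(\bar x,\bar y)$ be quantifier-free. Suppose that for every $k$, for $U$-most $n$, there are tuples $\bar a_0,\dots,\bar a_k$ in $M_n$ with*
$$M_n\models\theta(\bar a_i,\bar a_j)\iff i\le j.$$
*Then $\prod_nM_n/U$ does not embed in $\prod_nN_n/\mathcal F$ for any countable structures $N_n$ and any Borel filter $\mathcal F$ on $\omega$.*

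*Proof.* Let $g(n)$ be the largest $k\le n$ for which such a sequence exists in $M_n$, and fix one, $\bar a^n_0,\dots,\bar a^n_{g(n)}$. If there is none, put $g(n)=0$ and choose $\bar a^n_0$ arbitrarily. Then $\lim_Ug=\infty$, so the image $W$ of $U$ under $g$ is nonprincipal.

For $f\in\mathbb F$, let $\bar a_f$ be the class of $\langle\bar a^n_{f(g(n))}:n<\omega\rangle$. By Łoś's theorem, $\theta(\bar a_f,\bar a_{f'})$ holds exactly when $f\le_Wf'$.

We may assume that each $N_n$ has universe contained in $\omega$. Satisfaction of an atomic formula in $\prod_nN_n/\mathcal F$ is a Borel condition on representatives, since $\mathcal F$ is Borel. The same is therefore true of $\theta$. Given an embedding, choose representatives for the images of the $\bar a_f$ and code them as reals. This reduces $\le_W$ to a Borel relation, contrary to 1.1(iii). ∎

## §3. Martin's Axiom with a large continuum

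**3.1 Theorem.** *Let $\kappa>\aleph_1$ be regular, with $\kappa^{<\kappa}=\kappa$ and $\mu^{\aleph_0}<\kappa$ for all $\mu<\kappa$. Assume $\diamondsuit_S$, where $S=\{\alpha<\kappa:\operatorname{cf}\alpha=\omega_1\}$. Then some ccc extension satisfies*
$$\mathrm{MA}+2^{\aleph_0}=\kappa+\mathrm{NDH}.$$

In $L$ this applies to every regular $\kappa>\aleph_1$ other than the successor of a singular cardinal of cofinality $\omega$.

The plan of freezing the image of a pregap, and the substance of Lemma 3.4, belong to the Solovay–Woodin proof [DaWo]. There the intermediate models satisfy CH, and a pregap with unfilled image is found by counting. The new step is 3.8, which finds one without CH.

**3.2 Notation.** An *interval* is a pair $I=(a,b)$ of members of $\mathbb F$ with $a\le b$ everywhere and $b(n)-a(n)\to\infty$. Put $I(n)=[a(n),b(n)]$. Write $J\subseteq^*I$ if $J(n)\subseteq I(n)$ for almost all $n$. A *nest* is a $\subseteq^*$-decreasing sequence of intervals $I_\xi=(a_\xi,b_\xi)$, $\xi<\omega_1$.

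Call $\pi:\mathbb F\to\omega^\omega$ *increasing* if
$$f\le^*f'\Rightarrow\pi(f)\le^*\pi(f'),\qquad f<^*f'\Rightarrow\pi(f')\not\le^*\pi(f).$$
We say that $\pi$ *catches* $w$ at $(a,b)$ if $\pi(a)\le^*w\le^*\pi(b)$. A nest is *open for* $\pi$ if no $w\in\omega^\omega$ is caught at all of its intervals.

**3.3 The model.** The extension will have these two properties.

Q1. MA and $2^{\aleph_0}=\kappa$.

Q2. For every increasing $\pi$, some nest is open for $\pi$.

As in [Sh 326, §1], a single slalom will deal with all ultrafilters. Here it has width two.

**3.4 Lemma.** *Assume $\mathrm{MA}_{\aleph_1}$. For every nest and every nonprincipal ultrafilter $U$, there is $f\in\mathbb F$ with $a_\xi\le_Uf\le_Ub_\xi$ for all $\xi$.*

*Proof.* For finite $F\subseteq\omega_1$, put $I_F(n)=\{0,\dots,n\}\cap\bigcap_{\xi\in F}I_\xi(n)$. This is nonempty for large $n$.

A condition is a pair $(s,F)$, where $s$ is a finite sequence with $s(n)\in\{0,\dots,n\}^2$, and $I_F(n)\neq\emptyset$ for all $n\ge|s|$. Put $(t,F')\le(s,F)$ if $t\supseteq s$, $F'\supseteq F$, and for all $\xi\in F$ and $|s|\le n<|t|$, some entry of $t(n)$ lies in $I_\xi(n)$.

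Two conditions $(s,F)$ and $(s,F')$ are compatible. Choose $\ell\geq|s|$ with $I_{F\cup F'}(n)\ne\emptyset$ for all $n\ge\ell$. Extend $s$ to length $\ell$, taking the first entries from $I_F(n)$ and the second from $I_{F'}(n)$. So the forcing is $\sigma$-linked. In the same way, any condition can be lengthened and any $\xi$ can be added to $F$.

By $\mathrm{MA}_{\aleph_1}$ there are $f_0,f_1\in\mathbb F$ such that, for each $\xi$, the set $\{f_0(n),f_1(n)\}$ meets $I_\xi(n)$ for almost all $n$. For each $\xi$, one of the sets $\{n:f_i(n)\in I_\xi(n)\}$ is in $U$. One $i$ works for unboundedly many $\xi$, and hence for all $\xi$. ∎

**3.5 Proposition.** *Q1 and Q2 imply NDH.*

*Proof.* Otherwise (E) gives a reduction $\pi$ of some $\le_W$ to $\le^*$. It is increasing, so some nest is open for it. Apply Lemma 3.4 to that nest and $W$, obtaining $f$. Then $\pi(f)$ is caught at every interval of the nest, a contradiction. ∎

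**3.6 Lemma.** *(a) Every countable $\subseteq^*$-decreasing sequence of intervals has a $\subseteq^*$-lower bound.*

*(b) Each interval $J$ has subintervals $J_r$, $r\in2^\omega$, defined absolutely from $J$ and $r$, with this property: if $\pi$ is increasing and $w\in\omega^\omega$, then $\pi$ catches $w$ at $J_r$ for at most one $r$.*

*Proof.* (a) We may assume that the sequence is $\langle I_j:j<\omega\rangle$. Choose $n_0<n_1<\cdots$ so that for $n\ge n_j$, the set $I_j(n)$ has more than $j$ elements and is contained in each $I_i(n)$, $i\le j$. Put $J(n)=I_j(n)$ for $n_j\le n<n_{j+1}$, and $J(n)=I_0(n)$ for $n<n_0$.

(b) Let $k(n)$ be largest with $4^{k(n)}\le|J(n)|$. Divide the first $4^{k(n)}$ elements of $J(n)$ into $2^{k(n)}$ consecutive pieces of equal size, numbered from $0$. Let $J_r(n)$ be piece number $\operatorname{val}(r{\restriction}k(n))$. Since $k(n)\to\infty$, this defines an interval $J_r=(a_r,b_r)$.

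If $r<r'$, then $b_r<^*a_{r'}$. A real caught at both intervals would give $\pi(a_{r'})\le^*\pi(b_r)$, which is impossible. ∎

**3.7 The construction.** Write $H(\kappa)$ as a continuous increasing union of sets $H_\alpha$, $\alpha<\kappa$, of size less than $\kappa$. By $\diamondsuit_S$, fix $\langle D_\alpha:\alpha\in S\rangle$ such that every $D\subseteq H(\kappa)$ satisfies $D\cap H_\alpha=D_\alpha$ for stationarily many $\alpha\in S$.

We define a finite support iteration $\langle\mathbb P_\alpha,\dot{\mathbb Q}_\alpha:\alpha<\kappa\rangle$ of ccc forcings of size less than $\kappa$. With the usual choice of conditions, $|\mathbb P_\alpha|<\kappa$ for $\alpha<\kappa$, and $\mathbb P_\kappa\subseteq H(\kappa)$. Write $V_\alpha$ for the extension by $\mathbb P_\alpha$. Let $N_\alpha$ be the set of nice $\mathbb P_\alpha$-names for members of $\omega^\omega$. Then $|N_\alpha|<\kappa$ for $\alpha<\kappa$, and $N_\alpha=\bigcup_{\beta<\alpha}N_\beta$ whenever $\operatorname{cf}\alpha>\omega$.

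At successor stages we follow the usual bookkeeping for MA, and at stages of cofinality $\omega$ we add a Cohen real. This secures Q1.

At $\alpha\in S$, suppose that $D_\alpha\subseteq N_\alpha\times N_\alpha$. Evaluate these pairs in $V_\alpha$, and keep those whose first entry is in $\mathbb F$. Suppose the result is an increasing map $\pi_\alpha$ on the $\mathbb F$ of $V_\alpha$, and that in $V_\alpha$ some nest is open for $\pi_\alpha$. Choose such a nest. Let $\mathbb Q_\alpha$ be the forcing of Lemma A2 for the sequence $\langle\pi_\alpha(a_\xi),\pi_\alpha(b_\xi):\xi<\omega_1\rangle$.

In all other cases the iterand is trivial.

**3.8 Proof of Q2.** Let $\pi\in V_\kappa$ be increasing. Extend it by zero to $\omega^\omega$, and choose a name $\dot\pi$ for it that is forced to be a function from $\omega^\omega$ to $\omega^\omega$.

In $V$, choose two functions with values in $N_\kappa$.

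- For $\sigma\in N_\kappa$, let $\Pi(\sigma)$ name $\dot\pi(\sigma)$.
- For $\sigma_0,\sigma_1,\tau\in N_\kappa$, let $\Theta(\sigma_0,\sigma_1,\tau)$ name the unique $r$ such that $\dot\pi$ catches $\tau$ at $J_r$, where $J=(\sigma_0,\sigma_1)$. If $J$ is not an interval, or there is no unique such $r$, let it name zero.

Let $E\subseteq\kappa$ be the club of limit ordinals $\delta$ for which $\bigcup_{\beta<\delta}N_\beta$ is closed under $\Pi$ and $\Theta$. For all $\alpha\in S$ in some club we have $\Pi\cap H_\alpha=\Pi{\restriction}N_\alpha$. So there is a limit point $\alpha\in S$ of $E$ with $D_\alpha=\Pi{\restriction}N_\alpha$. Then $\pi_\alpha$ is the restriction of $\pi$ to $\mathbb F\cap V_\alpha$.

We claim that in $V_\alpha$ some nest is open for $\pi_\alpha$. Fix $\langle\gamma_\xi:\xi<\omega_1\rangle$ cofinal in $\alpha$. Working in $V_\alpha$, define $I_\xi$ by recursion.

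1. By 3.6(a), choose an interval $J^\xi$ that is $\subseteq^*I_\eta$ for all $\eta<\xi$.
2. Choose $\delta_\xi\in E\cap\alpha$ above $\gamma_\xi$ such that $J^\xi\in V_\beta$ for some $\beta<\delta_\xi$.
3. Choose $r_\xi\in2^\omega\cap V_\alpha$ with $r_\xi\notin V_{\delta_\xi}$. This is possible because Cohen reals are added cofinally below $\alpha$.
4. Put $I_\xi=(J^\xi)_{r_\xi}$.

Let $w\in\omega^\omega\cap V_\alpha$. Since $\operatorname{cf}\alpha=\omega_1$, there is $\xi$ such that $w\in V_\beta$ for some $\beta<\delta_\xi$. Suppose $\pi$ catches $w$ at $I_\xi$. By 3.6(b), applied in $V_\kappa$, the real $r_\xi$ is the unique $r$ for which $w$ is caught at $(J^\xi)_r$. As $\delta_\xi\in E$, closure under $\Theta$ gives $r_\xi\in V_{\delta_\xi}$. This contradicts step 3 and proves the claim.

Consequently, at stage $\alpha$ we applied Lemma A2 to some nest open for $\pi_\alpha$. The rest of the iteration preserves $\omega_1$, so that nest is open for $\pi$ in $V_\kappa$. This proves Q2, and Theorem 3.1 follows by 3.5. ∎

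## Appendix. Background material

The first lemma is a form of Mycielski's theorem [My] for countable products.

**A1 Lemma.** *Let $K_j$, $j\in J$, be countably many perfect sets. Partition $J$ into finite blocks, and for each block $b$ let $O_b\subseteq\prod_{j\in b}K_j$ be open and nonempty. Then every comeager subset of $\Omega=\prod_bO_b$ contains a cube $\prod_{j\in J}K'_j$.*

*Proof.* Let $G_n\subseteq\Omega$ be dense open sets whose intersection lies in the given set. At each step we have finitely many active blocks. For each $j$ in an active block we have a nonempty finite family $\mathcal K_j$ of pairwise disjoint nonempty clopen subsets of $K_j$. We require
$$\prod_{j\in b}\bigcup\mathcal K_j\subseteq O_b\qquad\text{for each active }b.$$
A selection of one member from each $\mathcal K_j$ determines a nonempty open cylinder in $\Omega$.

At stage $n$, first activate the $n$th block, if there is one and it is not yet active. Then replace each member of each $\mathcal K_j$ by two disjoint nonempty clopen subsets of diameter at most $2^{-n}$. Finally, go through the finitely many selections in turn. For each, use the density of $G_n$ to shrink the selected sets, and to activate finitely many further blocks with one-member families, so that its cylinder lies in $G_n$. This creates no new selections and preserves what was arranged for earlier ones.

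Let $K'_j$ be the intersection of the sets $\bigcup\mathcal K_j$ over all stages at which $j$ is active. Each $K'_j$ is perfect, and their product lies in $\Omega$ and in every $G_n$. ∎

The second lemma is due to Kunen; see [DaWo] or [Sc].

**A2 Lemma.** *Suppose $y_\xi\le^*y_\eta\le^*z_\eta\le^*z_\xi$ for $\xi\le\eta<\omega_1$, and no $w$ satisfies $y_\xi\le^*w\le^*z_\xi$ for all $\xi$. Then there is a ccc forcing of size at most $\aleph_1$ after which no such $w$ exists in any further extension preserving $\omega_1$.*

*Proof.* After finite changes we may assume that $y_\xi\le z_\xi$ everywhere. Say that $\xi$ and $\eta$ *clash* if $y_\xi(n)>z_\eta(n)$ or $y_\eta(n)>z_\xi(n)$ for some $n$. Force with the finite sets of pairwise clashing ordinals, ordered by reverse inclusion.

Consider uncountably many distinct conditions $F_i$. We may assume that they form a $\Delta$-system with root $F$, that each $\gamma_i=\min(F_i\setminus F)$ is defined, and that for one $k$,
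$$y_{\gamma_i}(n)\le y_\xi(n)\le z_\xi(n)\le z_{\gamma_i}(n)\qquad(n\ge k,\ \xi\in F_i\setminus F).$$
If $y_{\gamma_i}(n)\le z_{\gamma_j}(n)$ for all $i,j$ and all $n\ge k$, then $w(n)=\min_jz_{\gamma_j}(n)$ violates the hypothesis, because the $\gamma_i$ are unbounded. So $y_{\gamma_i}(n)>z_{\gamma_j}(n)$ for some $i\ne j$ and $n\ge k$. Then $F_i\cup F_j$ is a condition. This proves the ccc.

Every singleton is a condition, so by the ccc some condition forces the generic set of ordinals to be uncountable. Force below it.

Suppose $w$ appears in a further extension preserving $\omega_1$. Uncountably many members $\xi$ of the generic set have the same $k$ with $y_\xi(n)\le w(n)\le z_\xi(n)$ for all $n\ge k$, and the same restrictions $y_\xi{\restriction}k$ and $z_\xi{\restriction}k$. No two of them clash, a contradiction. ∎

## References

[Ba] J. E. Baumgartner, Sacks forcing and the total failure of Martin's axiom, *Topology Appl.* **19** (1985), 211–225.

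[BaJu] T. Bartoszyński and H. Judah, *Set Theory: On the Structure of the Real Line*, A K Peters, 1995.

[Cu] J. Cuntz, On the continuity of semi-norms on operator algebras, *Math. Ann.* **220** (1976), 171–183.

[Da] H. G. Dales, A discontinuous homomorphism from $C(X)$, *Amer. J. Math.* **101** (1979), 647–734.

[DaWo] H. G. Dales and W. H. Woodin, *An Introduction to Independence for Analysts*, London Math. Soc. Lecture Note Ser. 115, Cambridge Univ. Press, 1987.

[Du] B. A. Dumas, Discontinuous homomorphisms of $C(X)$ with $2^{\aleph_0}>\aleph_2$, *J. Symb. Logic* **89** (2024).

[Es] J. Esterle, Injection de semi-groupes divisibles dans des algèbres de convolution et construction d'homomorphismes discontinus de $C(K)$, *Proc. London Math. Soc.* (3) **36** (1978), 59–85.

[FaSh] I. Farah and S. Shelah, Between reduced powers and ultrapowers, II, arXiv:2011.07352.

[Ka] V. Kanovei, When a partial Borel order is linearizable, *Fund. Math.* **155** (1998), 301–309.

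[Ku] K. Kunen, *Inaccessibility Properties of Cardinals*, Ph.D. thesis, Stanford University, 1968.

[My] J. Mycielski, Independent sets in topological algebras, *Fund. Math.* **55** (1964), 139–147.

[Sc] M. Scheepers, Gaps in $\omega^\omega$, in *Set Theory of the Reals*, Israel Math. Conf. Proc. 6, 1993.

[Sh 326] S. Shelah, Vive la différence I: Nonisomorphism of ultrapowers of countable models, arXiv:math/9201245.

[To] S. Todorcevic, *Partition Problems in Topology*, Contemp. Math. 84, Amer. Math. Soc., 1989.

[Wo] W. H. Woodin, A discontinuous homomorphism from $C(X)$ without CH, *J. London Math. Soc.* (2) **48** (1993), 299–315.
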